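\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsthm,amsmath,a4wide}

\def\R{\mathbb{R}}
\def\T{\mathcal{T}}
\def\Hn{\mathcal{H}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the non-Abelian Toda-type equations for matrix valued orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the Toda-type equations of Dea\~no, Morey and Rom\'an for a matrix weight deformed by the exponential of a symmetric matrix polynomial. We compare the orthogonal polynomials at two nearby times and solve one finite linear system, whose matrix is close to the identity. This gives at once the differentiability of the recurrence coefficients, their evolution equations and the Lax pair. The same argument applies to polynomial deformations, and we illustrate it with a Hermite-type weight.
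\end{abstract}

\section{Introduction}

The Toda lattice \cite{Toda} models a chain of particles in which neighbours interact through an exponential potential. In the variables of Flaschka \cite{Flaschka} and Manakov \cite{Manakov}, the semi-infinite chain is governed by
\begin{equation}\label{eq:Toda}
\dot b_n=c_n-c_{n+1},\qquad \dot c_n=c_n(b_{n-1}-b_n),\qquad c_0=0,
\end{equation}
where the dot stands for $d/dt$. Orthogonal polynomials supply solutions. The monic orthogonal polynomials for $e^{-tx}d\mu(x)$ satisfy $xP_n=P_{n+1}+b_nP_n+c_nP_{n-1}$, and these coefficients solve \eqref{eq:Toda}, see for instance \cite[Theorem 4.2]{VA}.

For matrix valued orthogonal polynomials (MVOPs), the same deformation produces the non-Abelian Toda lattice of \cite{BMRL,Gekhtman}, see \cite{Miranian,IKR,Li}, and \cite{AYT} for recent work on finite banded matrices. Dea\~no, Morey and Rom\'an \cite{DMR} went further by allowing a matrix polynomial in the exponent. Asymptotics for weights of this kind have since been studied by Alves \cite{Alves}.

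The setting is as follows. Let $\mu$ be a positive measure on $\R$ with infinite support, and let $W(x)$ be an $N\times N$ weight that is positive definite $\mu$-almost everywhere. Let $\Lambda(x)$ be a matrix polynomial of degree $k$ with
\begin{equation}\label{eq:sym}
\Lambda(x)W(x)=W(x)\Lambda(x)^\ast .
\end{equation}
Its leading coefficient may be singular. Put $W(x;t)=e^{-t\Lambda(x)}W(x)$, and let $\T$ be an interval of times for which $W(x;t)\,d\mu(x)$ has finite moments. For $t\in\T$ we have an inner product and a unique sequence of monic MVOPs \cite{DPS},
\[
\langle F,Q\rangle_t=\int F(x)W(x;t)Q(x)^\ast d\mu(x),\qquad
\langle P_n(\cdot\,;t),P_m(\cdot\,;t)\rangle_t=\Hn_n(t)\delta_{n,m},
\]
with $\Hn_n(t)$ positive definite. These polynomials satisfy a recurrence relation
\begin{equation}\label{eq:rec}
P_n(x;t)\Lambda(x)=\sum_{j=-k}^kG_j(n;t)P_{n+j}(x;t).
\end{equation}
The main theorem of \cite{DMR} (Theorem 8 there) is a closed system of differential equations for the $G_j$. Its proof differentiates $G_m(n;t)\Hn_{n+m}(t)$ and evaluates the three resulting sums. It then removes the norms and adjoints by means of a weak Pearson relation and an equation for $\dot\Hn_n$. The Lax form is verified afterwards.

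Two more economical methods are known for equations of this type. The \emph{compatibility method} takes the smoothness in $t$ as its starting point, differentiates the orthogonality relations to find $\dot P_n$, and then differentiates the recurrence relation. It is used in \cite[Sections 2.3--2.4]{Li} for scalar exponents, and in \cite[Section 4]{DMR} for polynomials in a $\Lambda$ of degree one. The \emph{factorization method} starts from the Gauss--Borel factorization of the moment matrix, derives evolution equations for the triangular factors, and then differentiates a dressing relation, see \cite{AvM,AAGMM}.

Our aim is to prove the full theorem with fewer steps than either method. We freeze the basis at time $t$. In that basis the normalized Gram matrix at time $t+h$ is $I-hL+O(h^2)$, where $L$ is the matrix of \eqref{eq:rec}, so the orthogonalization can be read off to first order. The only function that we differentiate is the exponential in the weight. Smoothness of the polynomials or of the $G_j$ is not needed beforehand, no factorization of the moment matrix is constructed, and no identity for the norms is used.

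The ingredients have a history. Obtaining a Toda flow as a limit of small triangular similarity transformations is an idea of Rutishauser \cite{Rutishauser}, see also \cite{WE}, and Symes \cite{Symes} solved the flow by factoring a matrix exponential. Formula \eqref{eq:conj} below is a dressing relation, and \eqref{eq:S} is the first order form of the known equation for $\dot P_n$. Our contribution is the local arrangement of these ideas as a complete proof of the theorem of \cite{DMR}. The saving is large compared with the original proof. Compared with what the two methods above would give, it is more modest, and consists in replacing their successive differentiations and the regularity behind them by one linear system.

Section \ref{sec:block} fixes the block matrix notation. Section \ref{sec:def} contains the proof of the Toda-type equations and of the Lax pair. Section \ref{sec:pol} treats polynomial deformations, and Section \ref{sec:Hermite} gives an example. The last two sections are not needed for the main theorem. References to \cite{DMR} follow the numbering of the arXiv version.

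\section{Difference operators as block matrices}\label{sec:block}

Let $P(t)$ be the infinite column with entries $P_0(x;t),P_1(x;t),\ldots$. Because the $P_j$ are monic, each matrix polynomial is uniquely a finite sum $\sum_jC_jP_j$ with constant matrices $C_j$. So for any matrix polynomial $D$ there is a unique block matrix $M_D(t)$ with
\[
P(t)D=M_D(t)P(t).
\]
Its $(i,j)$ block vanishes for $j>i+\deg D$, and by orthogonality
\begin{equation}\label{eq:entries}
\langle P_iD,P_j\rangle_t=M_D(t)_{ij}\,\Hn_j(t).
\end{equation}
We write $X=X^-+X^+$, where $X^-$ consists of the blocks of $X$ strictly below the diagonal.

All the block matrices that we multiply vanish above some fixed diagonal. Their products are therefore associative and involve only finite sums. Error terms such as $O(h^2)$ are understood block by block, and expansions in $h$ can be multiplied as for finite matrices. If $S=I+hX+O(h^2)$ is block lower triangular, with identity blocks on the diagonal, then $S^{-1}=I-hX+O(h^2)$. Indeed, each leading section of $S^{-1}$ is the inverse of the corresponding section of $S$.

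\section{Deformation by a symmetric matrix polynomial}\label{sec:def}

\subsection{Consequences of the symmetry}

Condition \eqref{eq:sym} gives
\[
W(x;t)=e^{-t\Lambda(x)/2}\,W(x)\,e^{-t\Lambda(x)^\ast/2},\qquad
\Lambda(x)W(x;t)=W(x;t)\Lambda(x)^\ast .
\]
Thus $W(x;t)$ is positive definite almost everywhere, and $\langle P_i\Lambda,P_j\rangle_t=\langle P_i,P_j\Lambda\rangle_t=0$ for $j+k<i$. By \eqref{eq:entries}, the matrix $L(t)=M_\Lambda(t)$ is banded: $L(t)_{ij}=0$ for $|i-j|>k$. This proves \eqref{eq:rec}, with
\[
G_j(n;t)=L(t)_{n,n+j}.
\]
As usual, $G_j(n;t)=0$ if $n<0$ or $n+j<0$.

The only analysis that we need is Taylor's formula for the weight.

\begin{lem}\label{lem:Taylor}
Let $t\in\T$ and let $F,Q$ be matrix polynomials. As $h\to0$ with $t+h\in\T$,
\begin{equation}\label{eq:Taylor}
\langle F,Q\rangle_{t+h}=\langle F,Q\rangle_t-h\langle F\Lambda,Q\rangle_t+O(h^2).
\end{equation}
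\end{lem}

\begin{proof}
Take $[\alpha,\beta]\subset\T$ containing $t$ and all points of $\T$ near $t$. Since $\partial_s^2W(x;s)=\Lambda(x)W(x;s)\Lambda(x)^\ast\geq0$, the weight is convex in $s$. Hence $0\leq W(x;s)\leq W(x;\alpha)+W(x;\beta)$ for $s\in[\alpha,\beta]$, and Taylor's formula gives
\[
\|W(x;t+h)-(I-h\Lambda(x))W(x;t)\|\leq \tfrac12h^2\,\|\Lambda(x)\|^2\,\|W(x;\alpha)+W(x;\beta)\|.
\]
The right hand side is integrable against every polynomial, because the moments at times $\alpha$ and $\beta$ are finite.
\end{proof}

\subsection{The Toda-type equations}

We can now prove the main theorem. At an endpoint of $\T$, derivatives are one-sided.

\begin{theorem}[{\cite[Theorem 8]{DMR}}]\label{thm:main}
The functions $G_m(n;t)$ are differentiable on $\T$. For $-k\leq m\leq-1$ they satisfy
\[
\dot G_m(n;t)=\sum_{j=-k}^{m}G_j(n;t)G_{m-j}(n+j;t)-\sum_{j=0}^{k+m}G_j(n;t)G_{m-j}(n+j;t),
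\]
and for $0\leq m\leq k$ they satisfy
\[
\dot G_m(n;t)=\sum_{j=m-k}^{-1}G_j(n;t)G_{m-j}(n+j;t)-\sum_{j=m+1}^{k}G_j(n;t)G_{m-j}(n+j;t).
\]
\end{theorem}

\begin{proof}
Fix $t$, and write $P$, $P_j$, $\Hn_j$, $L$ for the values at time $t$. The polynomials at both times are monic, so $P(t+h)=SP$, where $S=S(h)$ is block lower triangular with identity blocks on the diagonal. Multiplying on the right by $\Lambda$ gives $L(t+h)SP=SLP$, that is,
\begin{equation}\label{eq:conj}
L(t+h)=SLS^{-1}.
\end{equation}

It remains to find $S$ to first order. By \eqref{eq:Taylor} and \eqref{eq:entries},
\[
E_{ij}:=\langle P_i,P_j\rangle_{t+h}\,\Hn_j^{-1}=\delta_{i,j}I-hL_{ij}+O(h^2).
\]
At time $t+h$, the polynomial $P_n(x;t+h)=P_n+\sum_{i<n}S_{ni}P_i$ is orthogonal to $P_0,\ldots,P_{n-1}$, since these have lower degree. This says that
\[
\sum_{i=0}^{n-1}S_{ni}E_{ij}=-E_{nj}=hL_{nj}+O(h^2),\qquad j=0,\ldots,n-1.
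\]
The matrix of this finite system is $I+O(h)$, so $S_{nj}=hL_{nj}+O(h^2)$ for $j<n$. In other words,
\begin{equation}\label{eq:S}
S=I+hL^-+O(h^2).
\end{equation}
Now \eqref{eq:conj} becomes $L(t+h)=L+h[L^-,L]+O(h^2)$. Hence $L$ is differentiable, and
\begin{equation}\label{eq:Lax0}
\dot L=[L^-,L]=L^-L^+-L^+L^-.
\end{equation}

The stated equations are the $(n,n+m)$ block of \eqref{eq:Lax0}. Indeed, the product
\[
L_{n,n+j}L_{n+j,n+m}=G_j(n;t)G_{m-j}(n+j;t)
\]
occurs in $L^-L^+$ when $j\leq\min\{-1,m\}$, and in $L^+L^-$ when $j\geq\max\{0,m+1\}$. It vanishes unless $|j|\leq k$ and $|m-j|\leq k$, which gives the other limits of summation. If $n+m<0$, all terms are zero by convention.
\end{proof}

For $m=k$ both sums are empty, so $G_k$ is constant in time. In the tridiagonal case the remaining equations take the following form.

\begin{corollary}\label{cor:k1}
If $k=1$, then
\begin{align*}
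\dot G_0(n;t)&=G_{-1}(n;t)G_1(n-1;t)-G_1(n;t)G_{-1}(n+1;t),\\
\dot G_{-1}(n;t)&=G_{-1}(n;t)G_0(n-1;t)-G_0(n;t)G_{-1}(n;t).
\end{align*}
\end{corollary}

The choice $\Lambda(x)=xI$ gives the non-Abelian Toda lattice, which is \eqref{eq:Toda} when $N=1$.

\subsection{The Lax pair}

The Lax form needs no separate computation.

\begin{corollary}[{\cite[Theorem 11]{DMR}}]
We have $\dot L=[L,L^+]$.
\end{corollary}

\begin{proof}
Since $L=L^-+L^+$, the bracket $[L,L^+]=[L^-,L^+]$ is the right hand side of \eqref{eq:Lax0}.
\end{proof}

\section{Polynomial deformations}\label{sec:pol}

In the proof of \eqref{eq:Lax0}, the polynomial $\Lambda$ has two independent roles: it defines the recurrence in \eqref{eq:conj}, and it drives the weight in \eqref{eq:Taylor}. We may use a different polynomial for each role.

\begin{prop}\label{prop:general}
Let $W(x;t)$ be any family of positive definite weights with finite moments. Suppose that at a given time $t$ there is a matrix polynomial $\Omega$ such that
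\begin{equation}\label{eq:Omega}
\langle F,Q\rangle_{t+h}=\langle F,Q\rangle_t-h\langle F\Omega,Q\rangle_t+o(h)
\end{equation}
for all matrix polynomials $F,Q$. Then, at that time, $\dot M_D=[M_\Omega^-,M_D]$ for every matrix polynomial $D$ that is independent of $t$.
\end{prop}

\begin{proof}
Multiplying $P(t+h)=SP$ by $D$ gives $M_D(t+h)=SM_DS^{-1}$. The linear system for $S$ now has $E=I-hM_\Omega+o(h)$, so $S=I+hM_\Omega^-+o(h)$.
\end{proof}

Consider the weight $e^{-v(\Lambda(x);t)}W(x)$, where $\Lambda$ has degree one and $v$ is a real polynomial that depends smoothly on $t$. Assume, as is implicit in \cite[Section 4]{DMR}, that its moments are finite and can be differentiated under the integral sign. Then \eqref{eq:Omega} holds with $\Omega=\dot v(\Lambda;t)$, and $M_\Omega=\dot v(M_\Lambda;t)$. Write $K_j(n)$ and $V_j(n)$ for the $(n,n+j)$ blocks of $M_\Lambda$ and $M_\Omega$. The blocks $(n,n)$ and $(n,n-1)$ of Proposition \ref{prop:general}, with $D=\Lambda$, are
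\begin{align*}
\dot K_0(n)&=V_{-1}(n)K_1(n-1)-K_1(n)V_{-1}(n+1),\\
\dot K_{-1}(n)&=V_{-2}(n)K_1(n-2)+V_{-1}(n)K_0(n-1)-K_1(n)V_{-2}(n+1)-K_0(n)V_{-1}(n).
\end{align*}
This is \cite[Theorem 14]{DMR}.

\section{A Hermite-type example}\label{sec:Hermite}

We follow the first row of the argument for the $2\times2$ weight of \cite[Section 5.3]{DMR}. Let $a\in\R\setminus\{0\}$, $d\mu=dx$, and
\[
\Lambda(x)=\begin{pmatrix}1&0\\-ax&2\end{pmatrix},\qquad
W(x;t)=e^{-x^2-t}\begin{pmatrix}1&ax\\ax&a^2x^2+e^{-t}\end{pmatrix}.
\]
Put $\rho(t)=a^2+2e^{-t}$, and let $e_{ij}$ be the matrix units. The moments of orders $0$, $1$ and $2$ give
\[
P_1(x;t)=\begin{pmatrix}x&-a/\rho\\-a/2&x\end{pmatrix},\qquad
G_0(0;t)=\begin{pmatrix}1&0\\0&2-a^2/\rho\end{pmatrix},\qquad
G_{-1}(1;t)=-\frac{2ae^{-t}}{\rho^2}\,e_{12},
\]
and $G_1=-ae_{21}$. (In the arXiv version of \cite{DMR}, the formulas for $P_n$, $G_0$ and $G_{-1}$ are printed with $e^{t}$ in place of $e^{-t}$.) The first connection coefficient is
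\[
S_{10}=P_1(x;t+h)-P_1(x;t)=\Big(\frac{a}{\rho(t)}-\frac{a}{\rho(t+h)}\Big)e_{12}=h\,G_{-1}(1;t)+O(h^2),
\]
as \eqref{eq:S} predicts. Moreover,
\[
\dot G_0(0;t)=-\frac{2a^2e^{-t}}{\rho^2}\,e_{22}=-G_1G_{-1}(1;t),
\]
which is the first equation of Corollary \ref{cor:k1} at $n=0$.

\end{document}
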